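\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Algebras on Cartan domains]{The Dunford--Pettis and Pe\l czy\'nski properties fail on Cartan domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

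\begin{document}

\begin{abstract}
Bourgain proved that the ball and polydisc algebras have the Dunford--Pettis property, Pe\l czy\'nski's property (V) and weakly sequentially complete duals. We show that all three statements, as well as the Mooney--Havin theorem, fail on every bounded symmetric domain with an irreducible factor of rank at least three. If there is a factor of rank at least four, then every Banach space with an unconditional basis is complemented in the algebra of the domain.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Given a bounded domain $\Omega \subset \bC^n$, let $A(\Omega)$ be the algebra of continuous functions on $\ol{\Omega}$ that are holomorphic in $\Omega$. A central theme in the study of these algebras is that, as Banach spaces, they share the weak compactness properties of $C(K)$. Recall that a Banach space $X$ has the \emph{Dunford--Pettis property} if every weakly compact operator on $X$ sends weakly null sequences to norm null sequences. It has \emph{property (V)} if every operator on $X$ that is not weakly compact is bounded below on a copy of $c_0$. The disc algebra has both properties, and its dual is weakly sequentially complete; see \cite{Pel77}. The last fact contains the theorem of Mooney \cite{Mooney72} and Havin \cite{Havin73} that the predual $L^1/H^1_0$ of $H^\infty$ is weakly sequentially complete.

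Bourgain \cite{Bourgain83,Bourgain84} extended these results to balls and polydiscs of every dimension. His method was developed by Cima and Timoney \cite{CT87} for planar algebras. Li and Russo \cite{LR94} used it to obtain the Dunford--Pettis property for strictly pseudoconvex domains and for pseudoconvex domains of finite type in $\bC^2$. Saccone \cite{Saccone95,Saccone97} proved all three properties for strongly tight algebras, a class that includes $A(\Omega)$ for strictly pseudoconvex $\Omega$ with $C^2$ boundary. In the other direction, Milne \cite{Milne72} showed that every Banach space is complemented in some uniform algebra, but his algebras live on infinite dimensional balls.

Balls and polydiscs are the simplest bounded symmetric domains. The results above leave open the case of irreducible domains of higher rank, such as the unit balls of matrix spaces. In this paper, we show that the theory breaks down from rank three on.

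\subsection{Main Results}
Throughout, $\Omega$ is a bounded symmetric domain in its standard realization as the open unit ball of a norm on $\bC^n$. It is a product of irreducible domains, called Cartan domains. We write $H^\infty(\Omega)_*$ for the usual predual of $H^\infty(\Omega)$, which is a quotient of $L^1$ of the Shilov boundary. Bourgain's theorems lead to three questions:
\begin{itemize}
\item[(Q1)] Does $A(\Omega)$ have property (V), and is $A(\Omega)^*$ weakly sequentially complete?
\item[(Q2)] Is $H^\infty(\Omega)_*$ weakly sequentially complete?
\item[(Q3)] Does $A(\Omega)$ have the Dunford--Pettis property?
\end{itemize}
Our first result answers each of them negatively.

\begin{thm}\label{thm:rank3}
Let $\Omega$ be a bounded symmetric domain with an irreducible factor of rank at least three.
\begin{enumerate}[label=\normalfont{(\alph*)}]
\item The algebra $A(\Omega)$ contains a complemented copy of $\ell^1$. Hence it fails property (V), and its dual is not weakly sequentially complete.
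\item The space $H^\infty(\Omega)_*$ contains a copy of $c_0$. Hence it is not weakly sequentially complete.
\item The inclusion $\ell^{4/3} \to \ell^4$ factors through $A(\Omega)$. Hence neither $A(\Omega)$ nor its dual has the Dunford--Pettis property.
\end{enumerate}
\end{thm}

The smallest example is the unit ball of the symmetric $3 \times 3$ matrices, a convex domain in $\bC^6$. We know of no earlier example of a bounded convex domain for which any of the three questions has a negative answer. By (a) and \cite{Bourgain83}, these algebras are not isomorphic to a quotient of any ball or polydisc algebra. This adds to the non-isomorphism theorems of Henkin \cite{Henkin68} and of Mityagin and Pe\l czy\'nski \cite{MP76}.

In rank four and higher, much more is true.

\begin{thm}\label{thm:rank4}
Let $\Omega$ be a bounded symmetric domain with an irreducible factor of rank at least four. Then every Banach space with an unconditional basis is isomorphic to a complemented subspace of $A(\Omega)$.
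\end{thm}

For instance, the algebra of the unit ball of the $4 \times 4$ matrices contains complemented copies of $\ell^2$, of $L^p[0,1]$ for $1<p<\infty$, and of Pe\l czy\'nski's universal space for unconditional bases \cite{Pel69}. Our arguments do not settle (Q1)--(Q3) for irreducible domains of rank two.

\subsection{Outline of Paper}
After a Cayley transform, we work with bounded functions on the real symmetric matrices whose Fourier spectrum lies in the positive semidefinite cone. In size three or more, this cone contains a sequence of rank one matrices $\xi_n$ with the following property: a sum $\sum \varepsilon_n \xi_n$ with $\varepsilon_n \in \{0,\pm1\}$ and $\sum \varepsilon_n = 1$ is far from the cone unless it has only one term. A Riesz product then shows that the Fourier coefficients at the points $\xi_n$ are absolutely summable. This use of Riesz products is classical in the theory of Sidon sets \cite[Chapter 5]{Rudin62}, and the resulting estimate resembles Bohr's inequality for the prime coefficients of a Dirichlet series \cite{Bohr13}.

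Section \ref{sec:prelim} contains the reduction to symmetric matrices and the basic facts about spectra. In Section \ref{sec:systems}, we attach to a graph the notion of a frequency system. Proposition \ref{prop:main} converts such a system into functions and functionals whose norms are governed by the cliques of the graph. Section \ref{sec:l1} gives an explicit system for the complete graph and answers (Q1) and (Q2). Section \ref{sec:existence} constructs systems for arbitrary graphs. In Section \ref{sec:final}, we encode an unconditional basis in a graph, answer (Q3) and prove Theorem \ref{thm:rank4}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Reduction to symmetric matrices}
Background on bounded symmetric domains can be found in \cite{FK94,Loos77}. Matrices carry the operator norm. Let
\[
D_r = \{ W \in \Sym_r(\bC) : \|W\| < 1 \}.
\]

\begin{lem}\label{lem:retract}
Let $r \ge 3$, and suppose that $\Omega$ has an irreducible factor of rank at least $r$. Then there are linear maps $\iota : D_r \to \Omega$ and $\varpi : \Omega \to D_r$ with $\varpi \circ \iota = \mathrm{id}$. In particular, $A(D_r)$ is isometric to a complemented subspace of $A(\Omega)$.
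\end{lem}

\begin{proof}
We may assume that $\Omega$ is irreducible, and we use Cartan's classification. For rectangular or symmetric matrices, let $\iota$ be the inclusion into the upper left $r \times r$ corner, and let $\varpi$ take this corner and symmetrize it. For skew-symmetric matrices of size at least $2r$, put
$\left[\begin{smallmatrix} 0 & W \\ -W & 0 \end{smallmatrix}\right]$
in the upper left corner, and let $\varpi$ symmetrize the corresponding off-diagonal block.

The only remaining domain of rank at least three is the ball of the complexified algebra of Hermitian $3 \times 3$ octonion matrices, and then $r=3$. The compact automorphism group of the octonions acts entrywise by linear automorphisms of this domain. Its fixed space is the Jordan subalgebra $\Sym_3(\bC)$, which meets the domain in $D_3$. We obtain $\varpi$ by averaging over the group.

The last statement follows by composing functions with $\varpi$ and $\iota$.
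\end{proof}

\subsection{Spectra}
Let $\cS = \Sym_r(\bR)$, equipped with Lebesgue measure. The Cayley transform $W = (Z-iI)(Z+iI)^{-1}$ is a homeomorphism from $\{Z \in \Sym_r(\bC) : \im Z \ge 0\}$ onto $\{W \in \ol{D_r} : \det(I-W) \ne 0\}$, and it is biholomorphic between the interiors. It maps $\cS$ diffeomorphically onto a dense open subset of full measure of the Shilov boundary. We regard each $f \in A(D_r)$ as a function of $Z$. Thus $\|f\| = \sup_{X \in \cS} |f(X)|$.

For $\xi \in \cS$ and $a \in \bR^r \setminus \{0\}$, set
\[
e_\xi(Z) = e^{i \tr(\xi Z)}, \qquad
\lambda(\xi) = \min_{|x|=1} \langle \xi x,x \rangle, \qquad
\lambda_a(\xi) = \min_{|x|=1,\; x \perp a} \langle \xi x,x \rangle .
\]
Then $\lambda \le \lambda_a$, both functions are $1$-Lipschitz in $\xi$, and $\lambda_a(\xi)$ is continuous in $a$.

Fix a non-zero smooth function $\rho$ with compact support in $\{\xi \in \cS : I/2 < \xi < I\}$, and let
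\[
h_0 = \int_{\cS} \rho(\xi) e_\xi \, d\xi, \qquad h = h_0^2 .
\]
The restriction of $h$ to $\cS$ is a Schwartz function whose spectrum is a compact subset of $\{I < \xi < 2I\}$. We normalize $\rho$ so that $\int_{\cS} |h|^2 = 1$, and we put $\kappa = \int_{\cS} |h|$.

\begin{lem}\label{lem:spectra}
Let $\xi \in \cS$.
\begin{enumerate}[label=\normalfont{(\alph*)}]
\item If $\lambda(\xi) \ge -1$, then $h e_\xi \in A(D_r)$.
\item If $\lambda(\xi) \le -2$, then $\int_{\cS} f \, \ol{h e_\xi} = 0$ for all $f \in A(D_r)$.
\item If $\|\xi\| \ge 1$, then $\int_{\cS} |h| e_\xi = \int_{\cS} |h|^2 e_\xi = 0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Here $he_\xi = \int \rho_1(\eta) e_\eta \, d\eta$, where $\rho_1$ is smooth and has compact support in the positive definite cone. There is $c>0$ such that $\tr(\eta Y) \ge c\|Y\|$ for all $Y \ge 0$ and all $\eta$ in this support. Integration by parts gives
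\[
|(he_\xi)(X+iY)| \le C (1+\|X\|)^{-1} (1+\|Y\|) e^{-c\|Y\|} \qquad (Y \ge 0).
\]
Since $I - W = 2i(Z+iI)^{-1}$, we have $Z \to \infty$ when $\det(I-W) \to 0$. Hence $he_\xi$ extends continuously to $\ol{D_r}$, with value zero where $\det(I-W)=0$.

(b) Choose a unit vector $x$ with $\langle \xi x,x \rangle \le -2$. Then $\langle \eta x,x \rangle < 0$ on the spectrum of $he_\xi$. For $X \in \cS$, the function $t \mapsto \ol{(he_\xi)(X+txx^T)}$ on $\bR$ is therefore a Schwartz function with positive spectrum. So it belongs to $H^1$ of the upper half-plane. The function $t \mapsto f(X+txx^T)$ belongs to $H^\infty$ of the upper half-plane, as one sees by approximating $f$ by polynomials in $W$. Their product has integral zero, and Fubini's theorem finishes the proof.

(c) Both $|h| = h_0 \ol{h_0}$ and $|h|^2 = h \ol{h}$ have spectrum in $\{\|\xi\| < 1\}$.
\end{proof}

\subsection{Spaces defined by graphs}
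Let $G$ be a graph with vertex set $\bN = \{1,2,\ldots\}$. We write $v \sim w$ if $v$ and $w$ are adjacent. A \emph{clique} is a finite set of pairwise adjacent vertices. Let $X_G$ be the completion of the finitely supported sequences in the norm
\[
\|c\|_G = \sup \Big\{ \sum_{v \in C} |c_v| : C \text{ is a clique} \Big\}.
\]
Spaces of this kind are studied in \cite{BFP26}. Note that $\ell^1 \subset X_G$, with equality for the complete graph.

\section{Frequency systems}\label{sec:systems}

For each $v \in \bN$, fix a trigonometric polynomial $\beta_v$ on $\bR/2\pi\bZ$ such that $0 \le \beta_v \le 1$, $\beta_v(0) = 1$ and the mean of $\beta_v$ is at most $2^{-v-1}$. For each $j \ge 0$, fix a Fej\'er kernel $F_{v,j}$ such that the $j$-th power of the mean of $\beta_v F_{v,j}$ is at least $1/2$. Let $m(v,j) \ge 1$ be an integer that bounds the degrees of $\beta_v$ and $F_{v,j}$.

Now let $G$ be a graph on $\bN$ and let $\cP$ be a partition of $\bN$. Suppose that we are given the following data:
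\begin{itemize}
\item for each $v$, a matrix $\xi_v \in \cS$, called the \emph{carrier} of $v$;
\item for each $v$, a finite indexed family $H_v$ of matrices in $\cS$, called the \emph{auxiliary frequencies} of $v$;
\item for each pair $w<v$ with $w \not\sim v$, a member $\eta_{w,v}$ of $H_w$.
\end{itemize}
Put $m_v = m(v,|H_v|)$. A \emph{word} is a choice of integers $\varepsilon_v \in \{0,\pm1\}$ and $k_\eta \in [-2m_v,2m_v]$, for $v \in \bN$ and $\eta \in H_v$, only finitely many of which are non-zero. Its \emph{value} is
\[
\gamma = \sum_v (\varepsilon_v \xi_v + \pi_v), \qquad \text{where } \pi_v = \sum_{\eta \in H_v} k_\eta \eta .
\]
Its \emph{support} is the set of those $v$ for which $\varepsilon_v$ or some $k_\eta$ with $\eta \in H_v$ is non-zero. Its \emph{weight} on $P \in \cP$ is $\sum_{v \in P} \varepsilon_v$. A word is \emph{balanced} if all of its weights are zero. It has \emph{unit weight} if one weight is $1$ and the others are zero.

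\begin{defn}
The data form a \emph{frequency system} for $(G,\cP)$ if the following hold.
\begin{enumerate}[label=\normalfont{(F\arabic*)}]
\item The value $\gamma$ of every non-zero word satisfies $\|\gamma\| \ge 1$.
\item For every $v$ and all integers $|k_\eta| \le m_v$ and $|k_w| \le m_w$,
\[
\lambda \Big( \xi_v + \sum_{\eta \in H_v} k_\eta \eta + \sum_{w<v,\; w \not\sim v} k_w \eta_{w,v} \Big) \ge -1 .
\]
\item If a word has unit weight and its support is a clique with at least two elements, then its value $\gamma$ satisfies $\lambda(\gamma) \le -2$.
\end{enumerate}
\end{defn}

Roughly speaking, the auxiliary frequencies of $v$ confine a function with carrier $\xi_v$ to a thin set. Condition (F2) allows this function to be damped on the thin sets of the earlier non-neighbours of $v$. Condition (F3) ensures that on a clique, a Riesz product sees each vertex separately.

\begin{prop}\label{prop:main}
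Suppose that $\cS = \Sym_r(\bR)$ contains a frequency system for $(G,\cP)$. Then there are $x_v \in A(D_r)$ and $\psi_v \in A(D_r)^*$ with $\psi_u(x_v) = \delta_{uv}$ and with the following properties.
\begin{enumerate}[label=\normalfont{(\alph*)}]
\item For every finitely supported $c$, we have $\| \sum_v c_v x_v \| \le \|h\|_\infty \|c\|_G$.
\item For every clique $C$ and every $f \in A(D_r)$,
\[
\sum_{P \in \cP} \Big( \sum_{v \in C \cap P} |\psi_v(f)| \Big)^2 \le 64 \kappa^2 \|f\|^2 .
\]
\item Each $\psi_v$ is given by integration against a function in $L^1(\cS)$.
\item If $\cP = \{\bN\}$, then $X_G$ is isomorphic to a complemented subspace of $A(D_r)$.
\end{enumerate}
\end{prop}

\begin{proof}
Define non-negative trigonometric polynomials on $\cS$ by
\begin{gather*}
b_v(X) = \prod_{\eta \in H_v} \beta_v(\tr \eta X), \qquad
K_v(X) = \prod_{\eta \in H_v} F_{v,|H_v|}(\tr \eta X), \\
g_v(X) = b_v(X) \prod_{w<v,\; w \not\sim v} \big( 1 - \beta_w(\tr \eta_{w,v} X) \big).
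\end{gather*}
Set
\[
x_v = h e_{\xi_v} g_v, \qquad \psi_v^0(f) = \int_{\cS} f \, \ol{h e_{\xi_v}} \, K_v .
\]
By (F2) and Lemma \ref{lem:spectra}(a), we have $x_v \in A(D_r)$.

To compute $\psi_u^0(x_v)$, expand $e_{\xi_v - \xi_u} g_v K_u$ as a sum of characters indexed by words. By (F1) and Lemma \ref{lem:spectra}(c), only the zero word contributes to the integral against $|h|^2$. It does not occur if $u \ne v$. If $u=v$, its coefficient is
\[
\big( \operatorname{mean} \beta_v F_{v,|H_v|} \big)^{|H_v|}
\prod_{w<v,\; w \not\sim v} (1 - \operatorname{mean} \beta_w) \ge \tfrac14 .
\]
Hence the functionals $\psi_v = \psi_v^0 / \psi_v^0(x_v)$ are biorthogonal to the $x_v$, and (c) holds.

(a) Fix $X \in \cS$. Since $b_w(X) \le \beta_w(\tr \eta_{w,v} X)$, we have
\[
g_v(X) \le b_v(X) \prod_{w<v,\; w \not\sim v} (1 - b_w(X)).
\]
Select each vertex $w$ independently with probability $b_w(X)$. Let $C$ be the set of selected vertices that have no selected earlier non-neighbour. Any two elements of $C$ are adjacent, and the right-hand side above is the probability that $v \in C$. Therefore
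\[
\sum_v |c_v| g_v(X) \le \bE \sum_{v \in C} |c_v| \le \|c\|_G ,
\]
which proves (a).

(b) Choose unimodular $\theta_v$ with $\theta_v \psi_v^0(f) \ge 0$. Introduce one unimodular variable $\zeta_P$ for each $P \in \cP$ that meets $C$, and consider the Riesz product
\[
\Phi(X,\zeta) = \prod_{P} \prod_{v \in C \cap P} K_v(X) \Big( 1 + \re \big( \theta_v \zeta_P \, \ol{e_{\xi_v}(X)} \big) \Big) \ge 0 .
\]
Its expansion is a sum over words supported in $C$. A word with value $\gamma$ contributes a multiple of $\ol{e_\gamma(X)}$ times the monomial in $\zeta$ whose exponents are its weights. The zero word has coefficient $1$. By (F1) and Lemma \ref{lem:spectra}(c), we have $\int_{\cS} |h| \Phi(\cdot,\zeta) = \kappa$ for every $\zeta$. So the trigonometric polynomial
\[
\Psi(\zeta) = \int_{\cS} f \, \ol{h} \, \Phi(\cdot,\zeta)
\]
is bounded by $\kappa \|f\|$.

The coefficient of $\zeta_P$ in $\Psi$ comes from words of unit weight. By (F3) and Lemma \ref{lem:spectra}(b), only words whose support is a single vertex contribute. This vertex $v$ lies in $C \cap P$ and has $\varepsilon_v = 1$. Hence the coefficient equals
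\[
\frac12 \sum_{v \in C \cap P} \theta_v \psi_v^0(f) \ge \frac18 \sum_{v \in C \cap P} |\psi_v(f)| .
\]
Bessel's inequality now gives (b).

(d) By (a), the map $J c = \sum c_v x_v$ is bounded from $X_G$ to $A(D_r)$. By (b), the sequence $Qf = (\psi_v(f))_v$ satisfies $\|Qf\|_G \le 8\kappa \|f\|$. As $QJ$ is the identity, it remains to check that $Qf \in X_G$. It suffices to do this when $f$ is a polynomial in $W$.

In this case, $f \ol{h}$ is a Schwartz function on $\cS$. The number $\psi_v^0(f)$ is a linear combination of values of its Fourier transform at the points $\xi_v + \sum_{\eta \in H_v} k_\eta \eta$, where $|k_\eta| \le m_v$. The coefficients have modulus at most $1$. By (F1), all of these points, for all $v$, are at mutual distance at least $1$. Thus $Qf \in \ell^1 \subset X_G$.
\end{proof}

\section{\texorpdfstring{A complemented copy of $\ell^1$}{A complemented copy of l1}}\label{sec:l1}

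For the complete graph, no auxiliary frequencies are needed, and the carriers can be written down explicitly.

\begin{lem}\label{lem:moment}
Let $t_n = 10^n$, $y_n = (t_n^2,t_n,1)^T$ and $\xi_n = 3 y_n y_n^T$. Together with $H_n = \emptyset$, these matrices form a frequency system in $\Sym_3(\bR)$ for the complete graph and $\cP = \{\bN\}$.
\end{lem}

\begin{proof}
Condition (F2) holds because $\xi_n \ge 0$. Identify $q \in \bR^3$ with the polynomial $q(t) = q_1 t^2 + q_2 t + q_3$. If $\gamma = \sum \varepsilon_j \xi_j$, then
\[
\langle \gamma q,q \rangle = 3 \sum_j \varepsilon_j q(t_j)^2 .
\]
Let $n$ be the largest index with $\varepsilon_n \ne 0$. For $q(t) = t^2$, we find that $\varepsilon_n \langle \gamma q,q \rangle \ge 2 t_n^4$. This proves (F1), and it proves (F3) when $\varepsilon_n = -1$.

Suppose now that $\sum \varepsilon_j = 1$, that $\varepsilon_n = 1$, and that $l<n$ is the next largest index with $\varepsilon_l \ne 0$. If $\varepsilon_l = -1$, take $q(t) = t(1-t/t_n)$. Then $|q|^2 \le 2$ and
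\[
\langle \gamma q,q \rangle \le 3 t_l^2 \big( -\tfrac{81}{100} + \tfrac{1}{99} \big) \le -4 .
\]
If $\varepsilon_l = 1$, then $\sum_{j<l} \varepsilon_j = -1$. Take $q(t) = (1-t/t_n)(1-t/t_l)$. Then $|q|^2 \le 9/8$, and $0 \le 1 - q(t_j)^2 \le 2.2 \, t_j/t_l$ for $j<l$. Hence
\[
\langle \gamma q,q \rangle \le 3 \big( -1 + \tfrac{2.2}{9} \big) \le -\tfrac94 .
\]
In both cases, $\lambda(\gamma) \le -2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank3} (a) and (b)]
By Lemma \ref{lem:moment} and Proposition \ref{prop:main}(d), the space $\ell^1$ is complemented in $A(D_3)$. By Lemma \ref{lem:retract}, it is complemented in $A(\Omega)$. A projection onto $\ell^1$ is not weakly compact, and it is not bounded below on any copy of $c_0$. So property (V) fails. Moreover, $A(\Omega)^*$ contains $\ell^\infty$ and is therefore not weakly sequentially complete.

By Proposition \ref{prop:main}, the sequence $(\psi_n)$ is equivalent in $A(D_3)^*$ to the unit vector basis of $c_0$. Each $\psi_n$ is given by an integrable density on the Shilov boundary, so it extends to an element of $H^\infty(D_3)_*$. The dilates of a function in $H^\infty(D_3)$ belong to $A(D_3)$, have no larger norm and converge to the function weak-$*$. Hence a weak-$*$ continuous functional has the same norm on $H^\infty(D_3)$ as on $A(D_3)$, and $H^\infty(D_3)_*$ contains $c_0$. Finally, $f \mapsto f \circ \iota$ is weak-$*$ continuous and maps the unit ball of $H^\infty(\Omega)$ onto that of $H^\infty(D_3)$. Its preadjoint embeds $H^\infty(D_3)_*$ isometrically into $H^\infty(\Omega)_*$.
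\end{proof}

\section{Frequency systems for arbitrary graphs}\label{sec:existence}

This section is devoted to the following result.

\begin{thm}\label{thm:systems}
Let $G$ be a graph on $\bN$.
\begin{enumerate}[label=\normalfont{(\Roman*)}]
\item The space $\Sym_4(\bR)$ contains a frequency system for $(G,\{\bN\})$.
\item If $\cP$ is a partition of $\bN$ into finite intervals, then $\Sym_3(\bR)$ contains a frequency system for $(G,\cP)$.
\end{enumerate}
\end{thm}

We need three lemmas from linear algebra. Let $\be$ be the last standard basis vector of $\bR^r$.

\begin{lem}\label{lem:limits}
Let $B \in \cS$, $c>0$ and $y_t = td+z$, where $d,z \in \bR^r$ and $d \ne 0$. Let $a$ be linearly independent of $d$. Then, as $t \to \infty$:
\begin{enumerate}[label=\normalfont{(\alph*)}]
\item $\lambda(B + c y_t y_t^T) \to \lambda_d(B)$;
\item $\lambda_a(B - c y_t y_t^T) \to -\infty$;
\item if $a,d \in \be^\perp$ and $z = \be$, then $\limsup \lambda_a(B + c y_t y_t^T) \le \langle B\be,\be \rangle$.
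\end{enumerate}
\end{lem}

\begin{proof}
For (a), note that $\lambda(B + c y_t y_t^T) \le \lambda_{y_t}(B)$, which tends to $\lambda_d(B)$. If the minimum on the left is attained at the unit vector $x_t$, then $c \langle y_t,x_t \rangle^2 \le 2\|B\|$. So every cluster point of $(x_t)$ lies in $d^\perp$, which gives the lower bound.

Next, choose $x$ in the span of $a$ and $d$ with $x \perp a$ and $\langle d,x \rangle = 1$. Testing on $x$ proves (b). In (c), the vector $\be - x/t$ is orthogonal to $a$ and to $y_t$, and it tends to $\be$.
\end{proof}

The next lemma supplies the auxiliary frequencies.

\begin{lem}\label{lem:aux}
Let $d \in \bR^r$, and let $\cA^-,\cA^+ \subset \bR^r$ be non-empty finite sets such that $d,p,p'$ are linearly independent whenever $p \in \cA^-$ and $p' \in \cA^+$. Given $m,T>0$, there are $c_p>0$ such that the matrices
\[
\eta_p = c_p (d p^T + p d^T) \qquad (p \in \cA^-)
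\]
satisfy $\lambda_{p'}(\sum_p k_p \eta_p) < -T$ for every $p' \in \cA^+$ and every non-zero integer vector $(k_p)$ with $|k_p| \le m$. The quadratic form of $\eta_p$ vanishes on $d^\perp$ and on $p^\perp$.
\end{lem}

\begin{proof}
For fixed $(k_p)$ and $p'$, put $u = \sum k_p c_p p$. The vectors $(c_p)$ for which $u$ lies in the span of $d$ and $p'$ form a proper subspace. Choose positive $(c_p)$ outside these finitely many subspaces. Then $\langle d,\cdot \rangle$ and $\langle u,\cdot \rangle$ are linearly independent on $(p')^\perp$. So the quadratic form $2 \langle d,x \rangle \langle u,x \rangle$ of $\sum k_p \eta_p$ takes a negative value there. Now multiply all $c_p$ by a large number. The last statement is clear.
\end{proof}

The third lemma is used only in case (II).

\begin{lem}\label{lem:block}
Let $r=3$. Suppose that $g_1,\ldots,g_N$ and the elements of a non-empty finite set $\cA$ are pairwise linearly independent vectors in $\be^\perp$. Then there are arbitrarily large $R_j$ such that, with $d_j = R_j g_j + \be$, the matrices $M_\varepsilon = \sum_j \varepsilon_j d_j d_j^T$ have the following properties for all non-zero $\varepsilon \in \{0,\pm1\}^N$:
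\begin{enumerate}[label=\normalfont{(\alph*)}]
\item $M_\varepsilon \ne 0$;
\item if $\sum \varepsilon_j = 0$, then $\lambda_a(M_\varepsilon) < 0$ for all $a \in \cA$;
\item if $\sum \varepsilon_j = 1$ and $\varepsilon$ has at least two non-zero entries, then $\lambda(M_\varepsilon) < 0$.
\end{enumerate}
\end{lem}

\begin{proof}
We choose $R_1,R_2,\ldots$ in turn. At step $j$, we treat those $\varepsilon$ whose last non-zero entry is $\varepsilon_j$, and we obtain (b) also for $a = g_i$ with $i>j$. Write $M_\varepsilon = B + \varepsilon_j d_j d_j^T$. Clearly (a) holds for large $R_j$. If $\varepsilon_j = -1$, then (b) and (c) follow from Lemma \ref{lem:limits}(b).

Let $\varepsilon_j = 1$. In the situation of (b), we have $\langle B\be,\be \rangle = -1$, and Lemma \ref{lem:limits}(c) applies. In the situation of (c), an earlier step gives $\lambda_{g_j}(B) < 0$, and Lemma \ref{lem:limits}(a) applies.
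\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:systems}]
We treat the two cases together. In case (I), let $r=4$, $\cP = \{\bN\}$ and $V_n = \{n\}$. In case (II), let $r=3$, and let $V_1,V_2,\ldots$ be the intervals of $\cP$ in increasing order. Put $U_n = V_1 \cup \cdots \cup V_n$ and $U_0 = \emptyset$. For $v \notin U_n$, let $s_n(v) = \{w \in U_n : w \sim v\}$.

At stage $n$, we choose $\xi_v$ and $H_v$ for $v \in V_n$. For each $s \subset U_n$, we also choose members $\eta_{w,s} \in H_w$ for $w \in V_n \setminus s$, and an open cone $O_{n,s} \subset \bR^r \setminus \{0\}$. The cone $O_{n,s}$ will contain the limiting directions of those later carriers whose neighbours in $U_n$ form the set $s$. We start with $O_{0,\emptyset} = \bR^r \setminus \{0\}$. We require that $O_{n,s}$ meets $\be^\perp$, that $O_{n,s} \subset O_{n-1,\, s \cap U_{n-1}}$, and that every $a \in O_{n,s}$ satisfies:
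\begin{enumerate}[label=\normalfont{(C\arabic*)}]
\item $|\langle \eta_{w,s} x,x \rangle| \le 2^{-w-1} m_w^{-1} |x|^2$ for all $w \in V_n \setminus s$ and $x \perp a$;
\item $\lambda_a(\gamma) < -2$ for the value $\gamma$ of every non-zero balanced word supported in $s$.
\end{enumerate}
For $w \in V_n$ and $v \notin U_n$ with $w \not\sim v$, we define $\eta_{w,v} = \eta_{w,s_n(v)}$. After stage $n$, conditions (F1)--(F3) will hold for all vertices and words in $U_n$. Suppose that stage $n-1$ is complete.

\smallskip
\emph{Step 1: Directions.} We choose vectors
\[
d_v \in O_{n-1,\, s_{n-1}(v)} \quad (v \in V_n), \qquad
a_s \in O_{n-1,\, s \cap U_{n-1}} \cap \be^\perp \quad (s \subset U_n),
\]
such that any three of them, not all of the form $a_s$, are linearly independent. We also specify candidates $\xi_v(t)$ for the carriers.

In case (I), choose all of these vectors in general position in the three-dimensional space $\be^\perp$, and let
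\[
\xi_n(t) = 3 (t d_n + \be)(t d_n + \be)^T .
\]
In case (II), first choose the $a_s$, and vectors $g_v \in O_{n-1,\, s_{n-1}(v)} \cap \be^\perp$, so that they are pairwise linearly independent. Apply Lemma \ref{lem:block} with $\cA = \{a_s\}$ and with $R_v$ so large that $d_v \in O_{n-1,\, s_{n-1}(v)}$. Its conclusions are open conditions on the $d_v$. So we may perturb the $d_v$ in $\bR^3$ to achieve the required independence. Let
\[
\xi_v(t) = t^2 d_v d_v^T .
\]

\smallskip
\emph{Step 2: Auxiliary frequencies.} Run through $w \in V_n$ in increasing order, and put
\begin{align*}
\cA_w^- &= \{a_s : w \notin s\} \cup \{d_v : v \in V_n,\ v>w,\ v \not\sim w\}, \\
\cA_w^+ &= \{a_s : w \in s\} \cup \{d_v : v \in V_n,\ v \sim w\}.
\end{align*}
Apply Lemma \ref{lem:aux} to $d_w$ and these sets, with $m = 2m(w,|\cA_w^-|)$. Take $T$ so large that $T-2$ exceeds the norm of the value of every word in the frequencies chosen so far. Let $H_w = (\eta_p)_{p \in \cA_w^-}$. Let $\eta_{w,s}$ be the member indexed by $a_s$, and for $v \in V_n$, let $\eta_{w,v}$ be the member indexed by $d_v$. The choice of $T$ yields the following.
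\begin{itemize}
\item[($*$)] If a word has $\varepsilon_v = 0$ for all $v \in V_n$, and the largest element $w$ of its support lies in $V_n$, then its value satisfies $\lambda_p(\gamma) < -2$ for all $p \in \cA_w^+$.
\end{itemize}
In case (I), all auxiliary frequencies annihilate $\be$, and each carrier satisfies $\langle \xi_v \be,\be \rangle = 3$.

\smallskip
\emph{Step 3: Carriers.} We claim that for large $t$, the choice $\xi_v = \xi_v(t)$ satisfies (F1)--(F3) in $U_n$, and satisfies (C2) at $a = a_s$ for each $s \subset U_n$. These are finitely many conditions, so we may check them one at a time.

We begin with (F2) for $v \in V_n$. The forms of the members of $H_v$ vanish on $d_v^\perp$, and so do the forms of $\eta_{w,v}$ for $w \in V_n$. If $w \in V_j$ with $j<n$, then $d_v \in O_{j,s_j(v)}$, so (C1) applies to $\eta_{w,v}$ with $a = d_v$. By Lemma \ref{lem:limits}(a), the left-hand side of (F2) tends to a limit that is at least $-\sum_w 2^{-w-1} \ge -1/2$.

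Now consider a non-zero word supported in $U_n$. If it is supported in $U_{n-1}$, then (F1), (F3) and (C2) hold by induction. If its support meets $V_n$ but $\varepsilon_v = 0$ for all $v \in V_n$, they follow from ($*$), because $a_s \in \cA_w^+$ whenever $w \in s$. We may therefore assume that $\varepsilon = (\varepsilon_v)_{v \in V_n}$ is non-zero. Write the value of the word as
\[
\gamma(t) = B + \sum_{v \in V_n} \varepsilon_v \xi_v(t),
\]
where $B$ does not depend on $t$. In case (II), this reads $\gamma(t) = B + t^2 M_\varepsilon$. In both cases $\|\gamma(t)\| \to \infty$, which gives (F1).

Suppose that the word is balanced. In case (II), Lemma \ref{lem:block}(b) shows that $\lambda_{a_s}(\gamma(t)) \to -\infty$. In case (I) with $\varepsilon_n = -1$, the same follows from Lemma \ref{lem:limits}(b). In case (I) with $\varepsilon_n = 1$, we have $\langle B\be,\be \rangle = -3$, and Lemma \ref{lem:limits}(c) gives $\limsup \lambda_{a_s}(\gamma(t)) \le -3$. This proves (C2) at $a_s$.

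Finally, suppose that the word is as in (F3). If $\varepsilon$ is not a standard unit vector, then $\lambda(\gamma(t)) \to -\infty$. This follows from Lemma \ref{lem:limits}(b) in case (I). In case (II), it follows from Lemma \ref{lem:block}(b) and (c), since the weight on $V_n$ is $0$ or $1$.

If $\varepsilon$ is the unit vector at $v \in V_n$, then Lemma \ref{lem:limits}(a) gives
\[
\lambda(\gamma(t)) \to \lambda_{d_v}(B) = \lambda_{d_v}(B - \pi_v).
\]
Here $B - \pi_v$ is the value of the word obtained by deleting the vertex $v$. This word is non-zero and balanced, and its support consists of neighbours of $v$. If the support meets $V_n$, then $\lambda_{d_v}(B - \pi_v) < -2$ by ($*$). Otherwise the support lies in $s_{n-1}(v)$, and the same inequality follows from (C2) at stage $n-1$. This proves (F3). We fix a large $t$ for which all of the conditions hold.

\smallskip
\emph{Step 4: Cones.} At $a = a_s$, the left-hand side of (C1) vanishes, and (C2) consists of finitely many strict inequalities. Hence both conditions hold on an open cone $O_{n,s}$ with $a_s \in O_{n,s} \subset O_{n-1,\, s \cap U_{n-1}}$. This completes stage $n$, and with it the proof.
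\end{proof}

\section{Unconditional bases and the Dunford--Pettis property}\label{sec:final}

It remains to choose suitable graphs. Borodulin-Nadzieja, Farkas, Jachimek and Pelczar-Barwacz \cite{BFJP24} realized Pe\l czy\'nski's universal space by means of a hereditary family of finite sets. As in their work, we represent the size of a coordinate by the number of points that a set has in a block. We need the family to consist of the cliques of a graph, so we give a direct construction.

\begin{lem}\label{lem:graph}
Let $(u_n)$ be a normalized $1$-unconditional basis of a Banach space $Y$, with biorthogonal functionals $(u_n^*)$. Then there are a graph $G$ on $\bN$, a partition of $\bN$ into finite intervals $V_1,V_2,\ldots$, and numbers $N_n>0$ with the following properties.
\begin{enumerate}[label=\normalfont{(\alph*)}]
\item For every finite sum $y = \sum y_n u_n$, we have $\| \sum_n y_n N_n^{-1} 1_{V_n} \|_G \le 5\|y\|$.
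\item If $\alpha_1,\ldots,\alpha_n \ge 0$ and $\| \sum_{j \le n} \alpha_j u_j^* \| \le 1$, then there is a random clique that contains each $v \in V_j$, $j \le n$, with probability at least $\alpha_j N_j / |V_j|$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Sigma_n$ be the finite set of all $\sigma = (\sigma_1,\ldots,\sigma_n)$ such that $\sigma_j \in 2^{-j}\bN$ and
\[
\Big\| \sum_{j \le n} (\sigma_j - 2^{-j}) u_j^* \Big\| \le 1 .
\]
Then $\| \sum \sigma_j u_j^* \| \le 2$. The restriction $\sigma|_j$ to the first $j$ coordinates belongs to $\Sigma_j$, and every element of $\Sigma_{n-1}$ extends to an element of $\Sigma_n$.

Choose positive integers $M_n$ recursively, and put $N_n = 2^n M_n$ and $k(\sigma) = N_n \sigma_n$ for $\sigma \in \Sigma_n$. We take $M_n$ divisible by $2^n$ and by $k(\tau)$ for all $\tau \in \Sigma_{n-1}$. Each $k(\sigma)$ is then a multiple of $M_n$. Let
\[
V_n = \prod_{\sigma \in \Sigma_n} \bZ / k(\sigma)\bZ ,
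\]
and identify these sets with consecutive intervals of $\bN$. A \emph{$\sigma$-line} is a subset of $V_n$ obtained by letting the coordinate $\sigma$ vary and fixing the others. A point that differs in at most one coordinate from each of two distinct points of a line must lie on that line.

Define a surjective homomorphism $V_n \to V_{n-1}$ by sending $v$ to the point whose coordinate $\tau$ is $\sum_{\sigma|_{n-1} = \tau} v_\sigma$ modulo $k(\tau)$. Composing these maps gives $q_j : V_n \to V_j$ for $j \le n$, with $q_n$ the identity. The map $q_j$ sends each $\sigma$-line onto a $\sigma|_j$-line, with fibres of equal size. Declare distinct vertices $v \in V_n$ and $w \in V_j$, where $j \le n$, to be adjacent if $q_j(v)$ and $w$ differ in at most one coordinate.

To prove (b), let $\sigma_j = 2^{-j}(\lfloor 2^j \alpha_j \rfloor + 1) \ge \alpha_j$. Then $\sigma \in \Sigma_n$. Choose $v \in V_n$ uniformly at random, and take the union over $j \le n$ of the $\sigma|_j$-lines through $q_j(v)$. This is a clique. Since $q_j(v)$ is uniformly distributed, the clique contains a given point of $V_j$ with probability $k(\sigma|_j)/|V_j| = \sigma_j N_j/|V_j|$.

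To prove (a), let $C$ be a clique and put $C_n = C \cap V_n$. We must estimate $\sum_n |y_n| |C_n| / N_n$. The indices with $|C_n| \le 1$ contribute at most $\sum 4^{-n} \|y\| \le \|y\|$. Let $J$ be the set of the remaining indices. For $n \in J$, the set $C_n$ lies on a $\sigma^n$-line for a unique $\sigma^n \in \Sigma_n$, so $|C_n| \le k(\sigma^n)$.

Suppose that $j<n$ belong to $J$ and that $\sigma^n|_j \ne \sigma^j$. Then $q_j(C_n)$ lies on the line that contains $C_j$. It also lies on a line in a different direction, so it is a single point. Hence
\begin{equation}\label{eqn:switch}
|C_n| \le \frac{k(\sigma^n)}{k(\sigma^n|_j)} \le 2^{-j} k(\sigma^n).
\end{equation}
Split $J$ into maximal runs of consecutive elements in which each $\sigma^n$ extends its predecessor. If $l$ is the last index of a run, then $k(\sigma^n)/N_n = \sigma^l_n$ throughout the run. So the run contributes at most $\sum_n \sigma^l_n |y_n| \le 2\|y\|$. If it is not the first run, then \eqref{eqn:switch} applies to all of its indices, with $j$ the last index of the preceding run. The bound then improves to $2^{1-j}\|y\|$. Different runs give different values of $j$, so $J$ contributes at most $4\|y\|$ in total.
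\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank4}]
Let $Y$ have an unconditional basis $(u_n)$. After renorming, we may assume that it is normalized and $1$-unconditional. Let $G$ be the graph of Lemma \ref{lem:graph}. By part (a) of that lemma, $u_n \mapsto N_n^{-1} 1_{V_n}$ defines a bounded operator $E : Y \to X_G$. For finitely supported $c$, put
\[
Rc = \sum_n \Big( \frac{N_n}{|V_n|} \sum_{v \in V_n} c_v \Big) u_n .
\]
If $\alpha$ and the random clique $C$ are as in part (b), then
\[
\sum_j \alpha_j |u_j^*(Rc)| \le \bE \sum_{v \in C} |c_v| \le \|c\|_G .
\]
Taking the supremum over $\alpha$ shows that $\|R\| \le 1$. Since $RE$ is the identity, $Y$ is isomorphic to a complemented subspace of $X_G$. By Theorem \ref{thm:systems}(I) and Proposition \ref{prop:main}(d), the space $X_G$ is complemented in $A(D_4)$. An application of Lemma \ref{lem:retract} completes the proof.
\end{proof}

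\begin{proof}[Proof of Theorem \ref{thm:rank3} (c)]
By Lemma \ref{lem:retract}, it suffices to consider $\Omega = D_3$. Apply Lemma \ref{lem:graph} to $Y = \ell^{4/3}$. Theorem \ref{thm:systems}(II) gives a frequency system in $\Sym_3(\bR)$ for the resulting graph and the partition $\{V_n\}$. With $x_v$ and $\psi_v$ as in Proposition \ref{prop:main}, put
\[
z_n = \frac{1}{N_n} \sum_{v \in V_n} x_v, \qquad
\varphi_n = \frac{N_n}{|V_n|} \sum_{v \in V_n} \psi_v .
\]
Then $\varphi_j(z_n) = \delta_{jn}$. By Proposition \ref{prop:main}(a) and Lemma \ref{lem:graph}(a), the map $u_n \mapsto z_n$ extends to a bounded operator $\ell^{4/3} \to A(D_3)$. In particular, $(z_n)$ is weakly null.

Let $\alpha_1,\ldots,\alpha_n \ge 0$ satisfy $\sum \alpha_j^4 \le 1$, and let $C$ be the random clique of Lemma \ref{lem:graph}(b). For $f \in A(D_3)$, we have
\[
\alpha_j |\varphi_j(f)| \le \bE \sum_{v \in C \cap V_j} |\psi_v(f)| .
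\]
Jensen's inequality and Proposition \ref{prop:main}(b) give
\[
\sum_{j \le n} \alpha_j^2 |\varphi_j(f)|^2
\le \bE \sum_j \Big( \sum_{v \in C \cap V_j} |\psi_v(f)| \Big)^2
\le 64 \kappa^2 \|f\|^2 .
\]
Taking the supremum over $\alpha$ and $n$, we obtain
\[
\Big( \sum_j |\varphi_j(f)|^4 \Big)^{1/4} \le 8\kappa \|f\| .
\]
Thus $f \mapsto (\varphi_j(f))_j$ is a bounded operator $A(D_3) \to \ell^4$, and the composition of our two operators is the inclusion $\ell^{4/3} \to \ell^4$.

The second operator is weakly compact, and it maps the weakly null sequence $(z_n)$ to the unit vector basis. So $A(D_3)$ fails the Dunford--Pettis property. This property passes to complemented subspaces, and from a dual space to its predual. Hence $A(\Omega)$ and $A(\Omega)^*$ fail it as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bohr13}
H.~Bohr, \emph{\"Uber die Bedeutung der Potenzreihen unendlich vieler Variabeln in der Theorie der Dirichletschen Reihen $\sum a_n/n^s$}, Nachr. Ges. Wiss. G\"ottingen Math.-Phys. Kl. (1913).

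\bibitem{BFJP24}
P.~Borodulin-Nadzieja, B.~Farkas, S.~Jachimek, and A.~Pelczar-Barwacz, \emph{The ZOO of combinatorial Banach spaces}, arXiv:2404.01733.

\bibitem{BFP26}
P.~Borodulin-Nadzieja, B.~Farkas, and A.~Pelczar-Barwacz, \emph{Geometric duality, perfect graphs, and the Sierpi\'nski space}, arXiv:2605.14072.

\bibitem{Bourgain83}
J.~Bourgain, \emph{On weak completeness of the dual of spaces of analytic and smooth functions}, Bull. Soc. Math. Belg. S\'er. B \textbf{35} (1983).

\bibitem{Bourgain84}
J.~Bourgain, \emph{The Dunford--Pettis property for the ball-algebras, the polydisc-algebras and the Sobolev spaces}, Studia Math. \textbf{77} (1984).

\bibitem{CT87}
J.~A. Cima and R.~M. Timoney, \emph{The Dunford--Pettis property for certain planar uniform algebras}, Michigan Math. J. \textbf{34} (1987).

\bibitem{FK94}
J.~Faraut and A.~Kor\'anyi, \emph{Analysis on symmetric cones}, Oxford University Press, 1994.

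\bibitem{Havin73}
V.~P. Havin, \emph{Weak completeness of the space $L^1/H^1_0$}, Vestnik Leningrad. Univ. \textbf{13} (1973).

\bibitem{Henkin68}
G.~M. Henkin, \emph{The Banach spaces of analytic functions in a ball and in a bicylinder are not isomorphic}, Funct. Anal. Appl. \textbf{2} (1968).

\bibitem{LR94}
S.-Y. Li and B.~Russo, \emph{The Dunford--Pettis property for some function algebras in several complex variables}, J. London Math. Soc. (2) \textbf{50} (1994).

\bibitem{Loos77}
O.~Loos, \emph{Bounded symmetric domains and Jordan pairs}, Lecture notes, University of California, Irvine, 1977.

\bibitem{Milne72}
H.~Milne, \emph{Banach space properties of uniform algebras}, Bull. London Math. Soc. \textbf{4} (1972).

\bibitem{MP76}
B.~S. Mityagin and A.~Pe\l czy\'nski, \emph{On the nonexistence of linear isomorphisms between Banach spaces of analytic functions of one and several complex variables}, Studia Math. \textbf{56} (1976).

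\bibitem{Mooney72}
M.~C. Mooney, \emph{A theorem on bounded analytic functions}, Pacific J. Math. \textbf{43} (1972).

\bibitem{Pel69}
A.~Pe\l czy\'nski, \emph{Universal bases}, Studia Math. \textbf{32} (1969).

\bibitem{Pel77}
A.~Pe\l czy\'nski, \emph{Banach spaces of analytic functions and absolutely summing operators}, CBMS Regional Conference Series in Mathematics, vol.~30, American Mathematical Society, 1977.

\bibitem{Rudin62}
W.~Rudin, \emph{Fourier analysis on groups}, Interscience, 1962.

\bibitem{Saccone95}
S.~F. Saccone, \emph{Banach space properties of strongly tight uniform algebras}, Studia Math. \textbf{114} (1995).

\bibitem{Saccone97}
S.~F. Saccone, \emph{The Pe\l czy\'nski property for tight subspaces}, J. Funct. Anal. \textbf{148} (1997).

\end{thebibliography}

\end{document}
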